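\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\I{{\mathcal I}}
\def\O{{\mathcal O}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}
\def\rmk{\medskip\noindent\textbf{Remark: }}
\def\eg{\medskip\noindent\textbf{Example: }}

\subjclass[2020]{14N20, 14E15, 11G18, 11G09}
\title{Wonderful compactification of an arrangement of subgroup schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we extend the wonderful compactification to a class of arithmetic arrangements whose intersections are not clean, and use it to resolve their singularities. The main case is an arbitrary finite set of linear relations among $n$ points of the universal elliptic curve over $\Z$, with no prime inverted.

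\medskip

Li \cite{Li} replaces an arrangement of nonsingular subvarieties by a normal crossing divisor, in any characteristic, provided that all intersections are clean. Some hypothesis is to be expected here. A log resolution of the two nonsingular hypersurfaces $y=0$ and $y=f(x)$ induces a log resolution of $f$, so the unrestricted problem contains resolution of singularities. On the other hand, the arrangements defined by a group law are clean in characteristic zero but usually not in characteristic $p$. On the square of an elliptic curve, the divisors $x_1=0$ and $x_1+p^kx_2=0$ are tangent to order $p^k$ or $p^{2k}$.

We fix a ring $\Lambda$, an integer $r$, and a group scheme $G\to S$ with an action of $\Lambda$, of one of the following two kinds.
\begin{enumerate}
\item $\Lambda=\Z$, $r=2$, and $G$ is an elliptic curve.
\item $\Lambda=\F_q[t]$, and $G$ is a Drinfeld module of rank $r\ge1$.
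\end{enumerate}
We assume that $S$ is quasi-projective over $\Lambda$ and that the family is {\em versal}, i.e.\ $S$ is smooth over the corresponding moduli stack. Put $X=G^n$, the fibre power over $S$.

An {\em arrangement} is a finite set $\A$ of nonzero vectors in $\Lambda^n$. Each $a\in\A$ defines a divisor
$$H_a=\{a_1x_1+\cdots+a_nx_n=0\}\subset X,$$
which may be singular and reducible. For $J\subseteq\A$, let $\langle J\rangle$ be the submodule spanned by $J$. A prime $\pi$ of $\Lambda$ is {\em bad} if some $\Lambda^n/\langle J\rangle$ has nonzero $\pi$-torsion. Let $N$ be the product of the bad primes, and put
$$D=\{N=0\}\cup\bigcup_{a\in\A}H_a .$$

Let $T=(\Lambda/N)^r$ and $\Gamma=GL(T)$. Let $S'\to S$ be the finite scheme of Drinfeld level structures $T\to G[N]$, and let $X'=X\times_SS'$. The $n$ points and the level structure together give a homomorphism
$$\varphi: M=\Lambda^n\oplus T\longrightarrow G(X').$$
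For a submodule $B\subseteq M$, denote by $\I_B$ the ideal sheaf of the subscheme on which $\varphi(B)=0$.

\begin{df}\label{def W}
The {\em building set} $\B$ of $\A$ consists of the nonzero submodules of $M$ which contain some $\langle J\rangle$, $J\subseteq\A$, with finite index. (The set $J$ may be empty.) The {\em wonderful compactification} $W$ of $\A$ is the normalization of the blow-up of $X'$ along $\prod_{B\in\B}\I_B$.
\end{df}

Equivalently, $W$ normalizes the closure of the complement of the arrangement in the fibre product of the $Bl_{\I_B}X'$, as in \cite{Li}. Note that $N$ is squarefree, however high the orders of tangency in $\A$ may be. For any scheme over $X$, the preimage of $D$ will be called its {\em boundary}. Our first theorem, proved in \S\ref{charts}, says that $W$ has only toric singularities. (Log regularity is reviewed in \S\ref{logreg}.)

\begin{thm}\label{thm W}
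The scheme $W$, together with its boundary, is log regular.
\end{thm}

To return to $X$ one has to divide by $\Gamma$, whose action on $W$ is wild. We show that the quotient by each wild inertia group is still log regular. This leads to the main theorem, which is proved in \S\ref{descent}.

\begin{thm}\label{main}
For every arrangement $\A$ there is a projective birational morphism $f:Y\to G^n$ such that:
\begin{enumerate}
\item[(i)] $Y$ is regular, and $f$ is an isomorphism over the complement of $D$.
\item[(ii)] $f^{-1}(D)$ is the support of a simple normal crossing divisor.
\item[(iii)] The scheme-theoretic preimage of $\bigcap_{a\in J}H_a$ is a Cartier divisor for every nonempty $J\subseteq\A$.
\end{enumerate}
\end{thm}

The theorem covers the following situations (see \S\ref{examples}).
\begin{enumerate}
\item The elliptic arrangement of any root system, including its bad primes.
\item Any finite set of double ramification divisors in genus one, over $\Z$.
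\item The torsion subschemes of the universal Drinfeld module of any rank.
\end{enumerate}
The last case has a consequence for moduli spaces.

\begin{cor}\label{cor level}
Let $G\to S$ be a versal Drinfeld module of any rank, and let $\mu\in\Lambda$ be nonconstant. Let $S_1(\mu)\to S[1/\mu]$ be the scheme of points of $G$ of exact order $\mu$. Then $S_1(\mu)$ extends to a regular scheme, projective over $S$ and flat over $\Lambda$, whose reduced fibres at the primes dividing $\mu$ are simple normal crossing divisors.
\end{cor}

These results are only a partial answer to the problem of non-clean arrangements. The proof needs $G$ to be versal and of relative dimension one. It does not treat degenerate fibres of $G$, it does not produce semistable models, and it does not express $f$ as a sequence of blow-ups with regular centers.

\medskip

We rely on the following earlier work. Wonderful compactifications go back to Fulton--MacPherson \cite{FM} and De Concini--Procesi \cite{DP}. Their description as the blow-up of a product of ideals is taken from \cite{Li}, and our building set is an analogue of the maximal one used by Ulyanov \cite{U}. Over $\mathbb C$, where the intersections are clean, arrangements in tori and in abelian varieties are studied in \cite{DG} and \cite{Bi}.

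Drinfeld \cite{Dr} discovered that the coordinates of a level structure are regular parameters; see also Katz--Mazur \cite{KM}. The closest predecessor of Theorem \ref{thm W} is the work of Yoshida \cite{Yo}. He resolves the special fibre of the Lubin--Tate space of level $\pi$ by blowing up the arrangement of $\pi$-torsion sections, whose intersections are regular. Bases adapted to a valuation appear in the toroidal compactifications of Fukaya--Kato--Sharifi \cite{FKS}. Our use of orbit products in \S\ref{quotient} follows Nakajima \cite{Na}. In the last step we apply the resolution theorems of Abramovich--Temkin--W{\l}odarczyk \cite{ATW} and Nizio{\l} \cite{Ni}.

Section 2 attaches a nest to each point of $W$ and constructs toric charts from it. Section 3 determines the inertia groups and removes the level structure. Section 4 contains the examples. In \S5.1 we state what is needed from logarithmic geometry, and in \S5.2 we prove a lemma on regular parameters.

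\section{Nests and the local structure of the wonderful compactification}

The condition on a level structure is that
\begin{equation}\label{level}
G[\pi]=\sum_{\tau\in T[\pi]}[\varphi(\tau)]
\end{equation}
as Cartier divisors on $G$, for each prime $\pi\mid N$. By \cite[Theorem 5.1.1]{KM} and \cite[\S5]{Dr}, the scheme $S'$ is regular, finite and flat over $S$, and it is a $\Gamma$-torsor over $S[1/N]$. Hence $X'$ is regular and $X'/\Gamma=X$. We let $\Gamma$ act on $M$, trivially on $\Lambda^n$.

The set $\B$ is finite, stable under $\Gamma$, and closed under sums. The union of the subschemes defined by the $\I_B$ is the boundary of $X'$; the submodules of $T$ account for $\{N=0\}$. So $\Gamma$ acts on $W$, and $W\to X'$ is projective and an isomorphism off the boundary.

\subsection{Local equations}\label{local}
By a {\em point} we mean a geometric point with closed image. Its field $\kappa$ is an algebraic closure of a finite field, of characteristic $p$ say. Fix a point $y$ of $W$. Let $x$ be its image in $X'$, and $\pi$ the prime of $\Lambda$ below it. Let $R$ be the strict henselization of $X'$ at $x$, and let $\O$ be the local ring of $W\times_{X'}\Spec R$ at $y$. Thus $R\subseteq\O$ are normal local domains with the same fraction field and the same residue field $\kappa$. We write $u\sim v$ if $u\O=v\O$.

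Let $M_x$ be the kernel of $\varphi$ at $x$. Choose a local equation $z$ of the zero section of $G\to S$, and put
$$\xi(m)=z(\varphi(m))\in\m_R\qquad(m\in M_x).$$

\begin{lem}\label{basic}
Let $m,m'\in M_x$ and $\lambda\in\Lambda$.
\begin{enumerate}
\item[(i)] $\xi(m)-\xi(m')$ and $\xi(m-m')$ generate the same ideal of $R$. Moreover $\xi(\lambda m)\in\xi(m)R$ and $\xi(\pi m)\in\xi(m)\m_R$.
\item[(ii)] $T\cap M_x\subseteq T[\pi]$. If $\pi\mid N$, then up to a unit of $R$,
$$\xi(\pi m)=\prod_{\tau\in T\cap M_x}\xi(m+\tau).$$
\end{enumerate}
\end{lem}

\begin{proof}
The function $z$ is an \'etale coordinate near the zero section. So both of the first two elements define the locus $\varphi(m)=\varphi(m')$. The rest of (i) follows from $z\circ[\lambda]\equiv\lambda z\bmod z^2$. The level structure is injective on the part of $T$ prime to $\pi$, which gives the inclusion in (ii). For the formula, pull back \eqref{level} along $\varphi(m)$ and discard the components that miss $x$.
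\end{proof}

In particular, for $B\subseteq M_x$ the ideal $\I_BR$ is generated by the values of $\xi$ on any set of generators of $B$.

Let $\pr:M\to V=T/\pi T$ be the projection, and let $K=\Lambda^n\oplus\pi T$ be its kernel. The next lemma is where versality is essential.

\begin{lem}\label{parameters}
Suppose that $\pi\mid N$ and that $e_1,\dots,e_s\in M_x$ give a basis of $M_x/\pi M_x$. Then $\xi(e_1),\dots,\xi(e_s)$ generate $\I_{M_x}R$ and are part of a regular system of parameters of $R$.

If $\pr(M_x)=V$, the remaining parameters can be chosen to be fixed by every element of $\Gamma$ which fixes $x$ and acts trivially on $K$.
\end{lem}

\begin{proof}
This is proved in \S\ref{proof parameters}.
\end{proof}

\subsection{The nest of a point}
The ideals $\I_B\O$, $B\in\B$, are principal, and this family is closed under sums. Since $\O$ is local, they are totally ordered. List the proper ones as
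$$t_1\O\supsetneq t_2\O\supsetneq\cdots\supsetneq t_k\O,$$
and put $t_{k+1}=0$. The boundary of $\Spec\O$ is $\{t_k=0\}$. If $k=0$ there is nothing to prove at $y$, so we assume $k\ge1$.

\begin{df}
Let $B_j$ be the largest $B\in\B$ with $\I_B\O\subseteq t_j\O$. The chain $B_1\supsetneq\cdots\supsetneq B_k$ is the {\em nest} of $y$. We put $B_{k+1}=0$, and
$$B_0=M_x\ \text{ if }\pi\mid N,\qquad B_0=B_1\ \text{ if }\pi\nmid N.$$
The {\em depth} $\ell(b)$ of a nonzero $b\in B_0$ is the largest $j$ with $b\in B_j$.
\end{df}

We have $\I_{B_j}\O=t_j\O$ for $j\ge1$. Put $T_j=T\cap B_j$. Every nonzero submodule of $T$ lies in $\B$, so $T_1=T\cap M_x$. The following lemma is the reason for including overmodules of finite index in $\B$.

\begin{lem}\label{depth}
Let $1\le j\le k+1$ and $b\in M_x\setminus B_j$. If $\lambda b\in B_j$ for some $\lambda\neq0$, then $b\in B_1$ and $\xi(b)\sim t_{\ell(b)}$.
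\end{lem}

\begin{proof}
The module $B=B_j+\Lambda b$ lies in $\B$. So $\I_B\O=(t_j,\xi(b))$ equals $t_l\O$ for some $l\ge1$, and $b\in B_l$. As $b\notin B_j$ we have $l<j$, whence $t_j\in t_l\m_\O$ and $\xi(b)\sim t_l$. This excludes $b\in B_{l+1}$, so $l=\ell(b)$.
\end{proof}

We now choose coordinates adapted to the nest. Take a basis of $(B_0\cap K)/\pi B_0$ compatible with the images of the $B_j\cap K$, and a basis of $\pr(B_0)$ compatible with the $\pr(B_j)$. Lift each vector to $B_j\cap K$, respectively to $B_j$, with $j$ as large as possible. We obtain $e_1,\dots,e_s\in B_0$ giving a basis of $B_0/\pi B_0$, such that for all $j$
\begin{align}
B_j&=\sum_{\ell(e_i)\ge j}\Lambda e_i+(B_j\cap\pi B_0),\label{gen1}\\
B_j\cap K&=\sum_{\ell(e_i)\ge j,\ e_i\in K}\Lambda e_i+(B_j\cap\pi B_0).\label{gen2}
\end{align}
Put $\xi_i=\xi(e_i)$.

\begin{lem}\label{generators}
The $\xi_i$ are part of a regular system of parameters of $R$. For $j\ge1$, the ideal $\I_{B_j}R$ is generated by
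\begin{enumerate}
\item[(a)] the $\xi_i$ with $\ell(e_i)\ge j$, and
\item[(b)] the $\xi(\pi b)$ with $b\in B_0$ and $\pi b\in B_j\setminus\pi B_j$.
\end{enumerate}
Type {\rm(b)} occurs only if $\pi\mid N$. For such a generator and any $\tau\in T_1$, we have $1\le\ell(b+\tau)<j$ and $\xi(b+\tau)\sim t_{\ell(b+\tau)}$. If $l$ is the largest of these depths, then
\begin{equation}\label{distribution}
\xi(\pi b)\sim t_l^{|T_l|}\prod_{1\le h<l}t_h^{|T_h|-|T_{h+1}|}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{basic} (i), $\xi(\pi B_j)\subseteq\m_R\I_{B_j}$. So the list of generators follows from \eqref{gen1} and Nakayama's lemma.

Suppose $\pi\nmid N$. The torsion of each $M/\langle J\rangle$ is then prime to $\pi$, and so is the torsion of $M/B_j$. Thus $B_j\cap\pi M=\pi B_j$, and type (b) does not occur. Also the $e_i$ are independent in $M/\pi M=(\Lambda/\pi)^n$. The morphism $X'\to G^s\times_SS'$ which they define is therefore smooth at $x$, and the $\xi_i$ are part of a regular system of parameters.

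Suppose $\pi\mid N$. The first assertion is Lemma \ref{parameters}. Let $b$ be as in (b), and let $\tau\in T_1$. Since $\pi(b+\tau)=\pi b\notin\pi B_j$, the element $b+\tau$ is not in $B_j$, and Lemma \ref{depth} applies to it. Replace $b$ by an element of largest depth $l$ in $b+T_1$. Then $b+\tau$ has depth $l$ for $\tau\in T_l$, and depth $h$ for $\tau\in T_h\setminus T_{h+1}$ with $h<l$. Now \eqref{distribution} is Lemma \ref{basic} (ii).
\end{proof}

\subsection{Toric charts}\label{charts}
Consider an index $i$ with $\ell(e_i)\ge1$. We call $i$ {\em tight} if $\xi_i\sim t_{\ell(e_i)}$, and {\em loose} otherwise. Let $E$ be the set of tight indices, and write $\xi^\beta=\prod_{i\in E}\xi_i^{\beta_i}$ for $\beta\in\Z^E$.

One of the generators in Lemma \ref{generators} generates $t_j\O$. It is either a tight $\xi_i$ or, by \eqref{distribution}, a unit times a monomial in $t_1,\dots,t_{j-1}$. By induction we may therefore choose each $t_j$ to be a monomial $\xi^\beta$, and we do so. Put
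$$Q=\{\beta\in\Z^E:\xi^\beta\in\O\}.$$
Since $\O$ is normal, $Q$ is defined by finitely many integral linear inequalities. So it is a finitely generated saturated monoid.

\begin{prop}\label{chart}
The ring $\O$ is a localization of
$$R\big[\,\xi^\beta\ (\beta\in Q),\ \ \xi_i/t_{\ell(e_i)}\ (i\text{ loose})\,\big].$$
\end{prop}

\begin{proof}
The displayed ring lies in $\O$. Let $C$ be its localization at the prime below $\m_\O$. It is normal by Lemma \ref{toric}, and an element of $C$ is a unit as soon as it is a unit of $\O$.

We show by induction on $j$ that $\I_{B_j}C=t_jC$. The generators of type (a) lie in $t_jC$ by the definition of $C$. Consider a generator $\xi(\pi b)$ of type (b). By induction each $\xi(b+\tau)/t_{\ell(b+\tau)}$ lies in $C$, and it is a unit by Lemma \ref{generators}. By Lemma \ref{basic} (ii), $\xi(\pi b)$ is a unit of $C$ times a monomial. This monomial is divisible by $t_j$ in $\O$, hence in $C$. Thus $\I_{B_j}C\subseteq t_jC$. Equality holds because it holds in $\O$.

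Now let $B\in\B$. Either $\I_BR=R$, or $\I_B\O=t_j\O$ for some $j$. In the second case $B\subseteq B_j$, so $\I_BC\subseteq t_jC$, and again equality holds. So $C$ is normal and all the $\I_BC$ are invertible. The universal properties of blowing up and of normalization give a morphism $\Spec C\to W\times_{X'}\Spec R$. Its composite with $\Spec\O\to\Spec C$ is the canonical one, since the two agree generically. Therefore $\O\subseteq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm W}]
By Proposition \ref{chart} and Lemma \ref{toric}, $\O$ is log regular for the chart $Q$. Every tight $\xi_i$ divides $t_k$, and $t_k$ is a monomial in them. So the divisor of this chart is $\{t_k=0\}$, which is the boundary.
\end{proof}

\eg The scheme $W$ need not be regular. Take the elliptic case with $\A=\{(1,0),(1,p)\}$, and let $x$ be the origin of a supersingular fibre. Put $u=\xi(1,0)$ and $v=\xi(0,1)$, and let $\tau_1,\tau_2$ be a basis of $T$. Work where $v$ divides $u$, $\xi(\tau_1)$ and $\xi(\tau_2)$, where $u/v$ vanishes, and where $1,\xi(\tau_1)/v,\xi(\tau_2)/v$ are independent over $\F_p$. There $\xi(0,p)$ is a unit times $v^{p^2}$, so $\I_{\langle\A\rangle}$ becomes $(u,v^{p^2})$. Blowing it up creates the singularity $(u/v)\cdot(v^{p^2}/u)=v^{p^2-1}$.

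\section{Removing the level structure}

We keep the notation of \S2. Let $H\subseteq\Gamma$ be the stabilizer of $y$. It acts faithfully on $R$ and on $\O$, trivially on $\kappa$, and $g\xi(m)=\xi(gm)$. The aim of \S\ref{inertia} and \S\ref{quotient} is the following statement.

\begin{prop}\label{wild}
The group $H$ has a normal Sylow $p$-subgroup $P$, and $H/P$ is abelian. The ring $\O^P$, with its boundary, is log regular. It has a chart whose elements are preserved by $H$ up to units.
\end{prop}

If $\pi\nmid N$, then $H$ is trivial and this is Theorem \ref{thm W}. So let $\pi\mid N$. We first assume that
\begin{equation}\label{onto}
\pr(B_0)=V.
\end{equation}
This assumption is removed at the end of \S\ref{quotient}.

\subsection{The inertia group}\label{inertia}
Define
$$P=\{g\in\Gamma:\ g|_K=\mathrm{id},\ \ (g-1)B_j\subseteq T_{j+1}\text{ for }0\le j\le k\}.$$
Its elements are the maps $1+\gamma\circ\pr$, where $\gamma:V\to T[\pi]$ is linear and $\gamma(\pr B_j)\subseteq T_{j+1}$ for all $j$. Every such $\gamma\circ\pr$ is nilpotent, so $P$ is a $p$-group. By \eqref{onto}, the $e_i\notin K$ project to a basis of $V$ compatible with the $\pr(B_j)$. The values of $\gamma$ on this basis can be chosen independently. Hence
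$$Pe_i=e_i+T_{\ell(e_i)+1}\quad(e_i\notin K),\qquad Pe_i=\{e_i\}\quad(e_i\in K),$$
and the map
\begin{equation}\label{columns}
P\longrightarrow Pe_1\times\cdots\times Pe_s,\qquad g\mapsto(ge_1,\dots,ge_s)
\end{equation}
is a bijection. By Lemma \ref{basic} (i),
\begin{equation}\label{small}
g\xi_i-\xi_i\in t_{\ell(e_i)+1}\O\qquad(g\in P),
\end{equation}
where $g\xi_i=\xi(ge_i)$.

\begin{lem}\label{sylow}
$P$ is the kernel of the homomorphism $\chi:H\to(\kappa^*)^k$ which sends $g$ to the residues of the $gt_j/t_j$.
\end{lem}

\begin{proof}
Let $g\in P$. Since $(g-1)M\subseteq M_x$, it fixes $x$ and acts on $R$. By \eqref{small}, it moves each generator of the ring in Proposition \ref{chart} by an element of $\m_\O$. So $g$ fixes $y$. Thus $P\subseteq H$, and $\chi(P)=1$ because $P$ is a $p$-group.

Conversely, any $g\in H$ preserves the nest. As it fixes $x$, we have $(g-1)M\subseteq T_1\subseteq T[\pi]$. So $g$ is trivial on $K$ and satisfies the condition for $j=0$. Suppose that $\chi(g)=1$, and let $b\in B_j$ with $j\ge1$. Then $\xi(gb)/t_j$ and $\xi(b)/t_j$ have the same residue. The element $\tau=gb-b$ of $T_j$ therefore has $\xi(\tau)\in t_j\m_\O$. If $\tau\ne0$, then $\xi(\tau)\sim t_{\ell(\tau)}$ by Lemma \ref{depth}. In any case $\tau\in T_{j+1}$, so $g\in P$.
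\end{proof}

This proves the first sentence of Proposition \ref{wild}.

\subsection{The quotient by wild inertia}\label{quotient}
Put
$$k_i=|Pe_i|,\qquad \nu_i=\prod_{m\in Pe_i}\xi(m)\in R^P.$$

\begin{lem}\label{invariants}
$R^P$ is regular, and $\nu_1,\dots,\nu_s$ are part of a regular system of parameters.
\end{lem}

\begin{proof}
We may complete $R$. By Lemma \ref{parameters} there is a sequence $w$ of $P$-invariant elements such that $(\xi_1,\dots,\xi_s,w)$ is a regular system of parameters. Choose one factor from each $\nu_i$. By \eqref{columns} the chosen factors are $g\xi_1,\dots,g\xi_s$ for a unique $g\in P$, so together with $w$ they generate $\m_R$. The colength of a system of parameters in a regular local ring is additive under factorization of any one of its members. Hence $R/(\nu,w)$ has length $|P|$.

Let $R_1\subseteq R^P$ be the ring of power series in $\nu$ and $w$ with coefficients in the image of the Witt ring of $\kappa$. Then $R$ is generated by at most $|P|$ elements as an $R_1$-module. Its rank is at least $|P|$, since $P$ acts faithfully. So it is free of rank $|P|$. It follows that $R_1$ is regular and has the same fraction field as $R^P$, whence $R_1=R^P$. Finally $\m_{R_1}R=(\nu,w)R$, since both have colength $|P|$. By faithful flatness $\m_{R_1}=(\nu,w)$.
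\end{proof}

By \eqref{small}, $\nu_i$ is divisible in $\O$ by $t_{\ell(e_i)}^{k_i}$ whenever $\ell(e_i)\ge1$, and $\nu_i\sim t_{\ell(e_i)}^{k_i}$ if $i$ is tight. By a {\em $\nu$-monomial} we mean a unit of $\O$ times $\nu^\alpha=\prod_{i\in E}\nu_i^{\alpha_i}$, with $\alpha\in\Z^E$.

\begin{lem}\label{monomial}
If $i$ is loose, then $t_{\ell(e_i)}$ is a $\nu$-monomial.
\end{lem}

\begin{proof}
We first show, by induction on $j$, that the generators of type (b) of $\I_{B_j}R$ and the element $t_j^{|T_{j+1}|}$ are $\nu$-monomials. In \eqref{distribution} the exponent of each $t_h$, $h\le l$, is divisible by $|T_{h+1}|$. So the first claim follows from the second claim for smaller indices. For the second, $t_j\O$ is generated by an element of type (b) or by a tight $\xi_{i'}$ with $\ell(e_{i'})=j$. In the latter case $k_{i'}$ is $1$ or $|T_{j+1}|$, and we are done.

Now let $i$ be loose and $j=\ell(e_i)$. Choose $J\subseteq\A$ with $\langle J\rangle$ of finite index in $B_j$. If $\langle J\rangle\subseteq B_{j+1}$, then $\lambda e_i\in B_{j+1}$ for some $\lambda\ne0$, and Lemma \ref{depth} makes $i$ tight. So $\langle J\rangle\not\subseteq B_{j+1}$, which means $\I_{\langle J\rangle}\O=t_j\O$. Since $\langle J\rangle\subseteq K$, we get $\I_{B_j\cap K}\O=t_j\O$. By \eqref{gen2}, this ideal is generated by an element of type (b), or by a tight $\xi_{i'}$ with $e_{i'}\in K$. In the latter case $\xi_{i'}=\nu_{i'}$. So $t_j$ is a $\nu$-monomial in both cases.
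\end{proof}

\begin{proof}[Proof of Proposition \ref{wild}]
Assume \eqref{onto}. Let $Q'=\{\alpha\in\Z^E:\nu^\alpha\in\O\}$, which is again finitely generated and saturated. For each loose $i$, use Lemma \ref{monomial} to choose $\alpha(i)\in Q'$ with $\nu^{\alpha(i)}\sim t_{\ell(e_i)}^{k_i}$. Let $C'\subseteq\O^P$ be the localization of
$$R^P\big[\,\nu^\alpha\ (\alpha\in Q'),\ \ \nu_i/\nu^{\alpha(i)}\ (i\text{ loose})\,\big]$$
at the prime below $\m_\O$. By Lemmas \ref{invariants} and \ref{toric}, $C'$ is normal, and it is log regular for the chart $Q'$. We claim that $C'=\O^P$. The two rings have the same fraction field. By Zariski's main theorem it is enough to show that $\m_\O$ is the only prime of $\O$ containing $\m_{C'}$.

Let $\mathfrak p$ be such a prime. It contains $\m_R$, because $R$ is finite over $R^P$. So $\O/\mathfrak p$ is a domain over $\kappa$, in which $C'$ has image $\kappa$. For $\beta\in Q$, set $\alpha_i=|P|\beta_i/k_i$. Then
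\begin{equation}\label{power}
(\xi^{\beta})^{|P|}=\nu^\alpha\prod_{i\in E}\big(\xi_i^{k_i}/\nu_i\big)^{\alpha_i},
\end{equation}
and the product is a unit of $\O$. Hence $\mathfrak p$ contains every $\xi^\beta\in\m_\O$, and in particular every $t_{j+1}/t_j$. Now \eqref{small} gives
$$\nu_i/t_{\ell(e_i)}^{k_i}\equiv\big(\xi_i/t_{\ell(e_i)}\big)^{k_i}\pmod{\mathfrak p}\qquad(\ell(e_i)\ge1).$$
For tight $i$ this says $\xi_i^{k_i}/\nu_i\equiv1$. By \eqref{power}, the image of each $\xi^\beta$, $\beta\in Q$, is algebraic over $\kappa$, and so lies in $\kappa$. For loose $i$, the left side is the product of $\nu_i/\nu^{\alpha(i)}\in C'$ and $\nu^{\alpha(i)}/t_{\ell(e_i)}^{k_i}$, and the second factor is congruent to some $\xi^\beta$ with $\beta\in Q$. So the image of $\xi_i/t_{\ell(e_i)}$ lies in $\kappa$ too. By Proposition \ref{chart}, $\O/\mathfrak p=\kappa$. This proves the claim.

For tight $i$ we have $\nu_i\sim t_{\ell(e_i)}^{k_i}$. So the divisor of the chart $Q'$ is the boundary, and $H$ preserves each $\nu^\alpha$ up to a unit.

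It remains to remove \eqref{onto}. Regard $\A$ as an arrangement in $\Lambda^{n+r}$. This changes neither $N$ nor $\B$, and it replaces $W$ by $W\times_SG^r$, with $\Gamma$ acting trivially on $G^r$. Lift $y$ by taking as the new coordinates the values at $x$ of a basis of $T[\pi]$. The lifted point satisfies \eqref{onto} and has the same stabilizer $H$. Its nest $B_1,\dots,B_k$ lies in the original module $M$, so the chart $\alpha\mapsto\nu^\alpha$ is defined in the original ring $\O^P$. Invariants commute with flat base change, and the criterion for log regularity in \S\ref{logreg} descends along smooth morphisms. So the proposition holds at $y$.
\end{proof}

\subsection{The tame quotient}\label{descent}

\begin{proof}[Proof of Theorem \ref{main}]
The scheme $\overline W=W/\Gamma$ is projective and birational over $X$, and isomorphic to $X$ off $D$. We construct a tame stack with coarse space $\overline W$.

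Near the image of a point $y$, the scheme $\overline W$ has an \'etale neighborhood $U/H$, where $U\to W$ is an $H$-equivariant \'etale neighborhood of $y$ which preserves stabilizers. Put
$$\mathcal W_U=[(U/P)/(H/P)].$$
Shrink $U$ so that $|H/P|$ and all bad primes other than $\pi$ are invertible on it, and so that the chart of Proposition \ref{wild} makes $U/P$ log regular and is preserved by $H$ up to units. Then $\mathcal W_U$ is a normal separated Deligne--Mumford stack. Its stabilizers are diagonalizable and generically trivial.

Let $y'$ be any geometric point of $U$, with stabilizer $H'\subseteq H$. If $H'\ne1$, then $y'$ lies over $\pi$. In all cases $P'=H'\cap P$ is the wild inertia group of $y'$. Over the strict henselization of $\overline W$ at the image of $y'$, the stack $\mathcal W_U$ becomes
$$\big[\Spec(\O^{sh}_{W,y'})^{P'}\big/(H'/P')\big],$$
which does not depend on $U$. So the stacks $\mathcal W_U$ are \'etale locally isomorphic on overlaps. Such isomorphisms over $\overline W$ are unique up to a unique $2$-isomorphism, because the stacks are normal and separated and agree with $\overline W$ on a dense open set (cf.\ \cite[Appendix A]{FMN}). Hence they glue to a stack $\mathcal W$ with coarse space $\overline W$.

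The stack $\mathcal W$ satisfies the hypotheses of Theorem \ref{destack}, and its stabilizers are trivial off $\{N=0\}$. Applying that theorem and then Theorem \ref{niziol}, we get $Y\to\overline W\to X$ satisfying (i) and (ii).

For (iii), let $h_a$ be local equations of the $H_a$ on $X$. At a point of $W$ the ideal $\I_{\langle J\rangle}\O_W=(h_a:a\in J)$ is generated by one $h_{a_0}$. The ratios $h_a/h_{a_0}$ are $\Gamma$-invariant and regular at that point, so they are regular at its image in $\overline W$. Thus the ideal is already invertible on $\overline W$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Root systems}
Let $\A$ be the set of vectors $\varepsilon_i-\varepsilon_j$, where the $\varepsilon_i$ are the standard basis of $\Z^n$. There are no bad primes, $\B$ corresponds to the set of polydiagonals, and $W$ is Ulyanov's compactification \cite{U} relative to $S$.

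For a general root system, let $\A$ be the set of positive roots in the root lattice $\Z^n$. A prime is bad when it divides the index of the lattice spanned by some set of roots in its saturation. At such a prime some intersection of the $H_a$ has nonreduced fibres, so the construction of \cite{Li} does not apply to the fibres of $X$. Theorem \ref{main} gives a regular model with normal crossings at these primes also.

\subsection{Double ramification divisors in genus one}
Let $G$ be the Weierstrass curve over $S=\Spec\Z[a_1,a_2,a_3,a_4,a_6,\Delta^{-1}]$. This family is versal. Regard the origin as a marked point $x_0$. For a nonzero integer vector $(d_0,\dots,d_n)$ with sum zero, the condition
$$\O_G(d_0x_0+\cdots+d_nx_n)\cong\O_G$$
on the fibres defines the divisor $H_{(d_1,\dots,d_n)}$. So any finite set of these divisors has a simultaneous log resolution over $\Z$, whatever powers of a prime divide the $d_i$ or their minors.

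\subsection{Drinfeld modular varieties}
The module $t\mapsto t+g_1F+\cdots+g_rF^r$ over $\Spec\Lambda[g_1,\dots,g_{r-1},g_r^{\pm1}]$, where $F$ is the $q$-th power map, is versal. So is the universal module over a Drinfeld modular variety with auxiliary level, away from that level.

\begin{proof}[Proof of Corollary \ref{cor level}]
Take $n=1$ and $\A=\{\mu\}$. The bad primes are the prime factors of $\mu$, and $H_\mu=G[\mu]$. Over $S[1/\mu]$ this divisor is \'etale and contains $S_1(\mu)$ as an open and closed subscheme. There every $\I_B$ is invertible, $\Gamma$ acts freely, and the boundary is regular. So each step in the construction of $f:Y\to G$ is an isomorphism over $S[1/\mu]$.

Let $Y_1$ be the disjoint union of the closures in $Y$ of the components of $S_1(\mu)$. Each of these closures is a component of the simple normal crossing divisor $f^{-1}(D)$, so $Y_1$ is regular. Its reduced fibres at the primes dividing $\mu$ are cut out by other components of that divisor, and hence have simple normal crossings.
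\end{proof}

\section{Appendix}

\subsection{Log regular schemes and their resolution}\label{logreg}
Let $C$ be a noetherian local ring. A {\em chart} is a homomorphism from a finitely generated saturated monoid $Q$ to the multiplicative monoid of $C$. Let $Q^+$ be the preimage of $\m_C$, and $Q^0$ its complement. One always has
\begin{equation}\label{kato}
\dim C\le\dim C/Q^+C+\operatorname{rank}\big(Q^{gp}/(Q^0)^{gp}\big).
\end{equation}
Following Kato \cite{Ka}, $C$ is {\em log regular} if equality holds and $C/Q^+C$ is regular. In that case $C$ is normal. The log structure is then determined by the {\em divisor of the chart}, which is the locus where some element of $Q$ vanishes. A scheme or Deligne--Mumford stack with a divisor is log regular if, \'etale locally, it has such charts with that divisor. For schemes of finite type over $\Lambda$, log regularity for a given chart is an open condition.

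\begin{lem}\label{toric}
Let $u_i$ $(i\in E)$ and $v_j$ $(j\in L)$ together be part of a regular system of parameters of a regular local ring $R$. Let $Q$ be a finitely generated saturated monoid with $\mathbb N^E\subseteq Q\subseteq\Z^E$, and let $\beta(j)\in Q$. Then every local ring $C$ of
$$R\big[\,u^\beta\ (\beta\in Q),\ \ v_j/u^{\beta(j)}\ (j\in L)\,\big]$$
is normal, and is log regular for the chart $Q$.
\end{lem}

\begin{proof}
The displayed monomials form a monoid $\widetilde Q\cong Q\oplus\mathbb N^L$ lying between $\mathbb N^{E\cup L}$ and $\Z^{E\cup L}$. The ring $R\otimes_{\Z[\mathbb N^{E\cup L}]}\Z[\widetilde Q]$ is log \'etale over $R$. By \cite[(8.2), (4.1)]{Ka} it is log regular for $\widetilde Q$ and normal. The monomials are nonzerodivisors in it, so it is the displayed ring.

Suppose that exactly $c$ of the $v_j/u^{\beta(j)}$ lie in $\m_C$,and put $d=\dim C-\operatorname{rank}(Q^{gp}/(Q^0)^{gp})$. The quotient of $C/Q^+C$ by these $c$ elements is regular of dimension $d-c$. So $C/Q^+C$ has embedding dimension at most $d$. By \eqref{kato} it has dimension at least $d$. Hence it is regular of dimension $d$.
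\end{proof}

We quote two resolution theorems, for objects of finite type over $\Lambda$. The first is the destackification theorem of \cite{ATW}. For global quotients it goes back to Gabber \cite{IT}.

\begin{thm}[Abramovich--Temkin--W{\l}odarczyk]\label{destack}
Let $\mathcal W$ be a log regular Deligne--Mumford stack with finite inertia. Assume that its stabilizers are diagonalizable, act trivially on the log structure modulo units, and are trivial off the boundary. Then the coarse space has a projective birational modification which is log regular for the preimage of the boundary. The modification is an isomorphism over the locus of trivial stabilizers.
\end{thm}

\begin{thm}[Nizio{\l} \cite{Ni}]\label{niziol}
A log regular scheme has a sequence of log blow-ups after which it is regular and its boundary is a simple normal crossing divisor.
\end{thm}

A log blow-up is projective. It is an isomorphism off the boundary, and also wherever the scheme and its boundary are both regular.

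\subsection{Regular parameters}\label{proof parameters}

\begin{proof}[Proof of Lemma \ref{parameters}]
The $\xi(e_i)$ generate $\I_{M_x}R$ by Lemma \ref{basic} (i) and Nakayama's lemma.

Let $\widehat G$ be the formal module of $G$ at $x$, and let $h\ge1$ be its height. Then $T\cap M_x$ has dimension $h$ over $\Lambda/\pi$. Every element of $G(\kappa)$ is torsion, so $M/M_x$ is finite. Hence $s=n+h$. The first assertion is local for the smooth topology on $S$, so we may assume that $S$ is \'etale over the moduli stack. Then $\dim R=r+n$. It suffices to show that the tangent space of
$$Z=\Spec R/\I_{M_x}R$$
has dimension at most $r-h$.

Over $Z$, equation \eqref{level} shows that $z\circ[\pi]$ is a unit times $z^{|\Lambda/\pi|^h}$ near the origin. So $\pi=0$ on $Z$, and the tangent space is $Z(\kappa[\epsilon])$. The other Lubin--Tate parameters vanish on $Z$ as well. Thus a tangent vector induces the trivial deformation of $\widehat G$ (see \cite[\S4]{Dr}).

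Let $L_0\cong\Lambda_\pi^{r-h}$ be the Tate module of $G[\pi^\infty](\kappa)$. By the Serre--Tate theorem, deforming $G$ is the same as deforming $G[\pi^\infty]$. The deformations with constant connected part are the pushouts of
$$0\to L_0\to L_0[1/\pi]\to L_0[1/\pi]/L_0\to0$$
along homomorphisms $\theta:L_0\to\widehat G(\kappa[\epsilon])$. For these two facts see \cite{Kz} and \cite[\S\S4--5]{Dr}.

A tangent vector consists of such a deformation together with a lift of the inclusion $M/M_x\subseteq G(\kappa)$. The part prime to $\pi$ lifts uniquely. The $\pi$-primary part is $L/L_0$ for a lattice $L\subseteq L_0[1/\pi]$. By the description as a pushout, lifting it amounts to extending $\theta$ to $L$. So the tangent space embeds in
$$\operatorname{Hom}_{\Lambda_\pi}\big(L,\widehat G(\kappa[\epsilon])\big)\cong\kappa^{r-h}.$$
The embedding is linear, since the same description applies functorially to every square-zero extension $\kappa\oplus I$. This proves the first assertion.

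For the second, let $X_1$ be defined like $X'$, with level $N/\pi$ in place of $N$. If $\pr(M_x)=V$, then $M=K+M_x$. So on the subscheme defined by $\I_{M_x}$, the homomorphism $\varphi$ is determined by its restriction to $K$. The map from this subscheme to $X_1$ is therefore a finite monomorphism, hence a closed immersion. So the remaining parameters can be taken from the strict henselization of $X_1$. An element of $\Gamma$ which fixes $x$ and is trivial on $K$ acts trivially on that ring.
\end{proof}

\end{document}
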